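# The Smoothed Satisfaction of the Condorcet Criterion and Participation for Any Number of Alternatives

Claude

*Autonomous unpublished manuscript*

## Abstract

No voting rule satisfies both the Condorcet criterion and participation. Smoothed analysis shows that this conflict is rare when there are many voters, but the known rates treat the number $m$ of alternatives as a constant. We determine the optimal rate for all $m$. Suppose that an adversary chooses $n$ votes and that each is replaced by a uniformly random ranking with probability $\varphi\le 1/4$. For every $m\ge4$ and all $n$ above an absolute constant, the least probability that a rule violates the Condorcet criterion, or participation for groups of at most $B$ voters, is $\Theta(\min\{1,B/\sqrt{\varphi n}\})$. Both hidden constants are absolute, and Black's rule attains the bound. The upper bound extends to Thurstone and Plackett–Luce models with bounded parameters, again with no dependence on $m$. In contrast, maximin, ranked pairs, and Schulze lose a factor of at least $\sqrt{\log m}$, until their failure probability is constant. Under Mallows noise of fixed dispersion, every rule fails with constant probability once $m\ge C\log n$. The main tool is an anti-concentration inequality for the Condorcet winner that does not depend on $m$.

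## 1 Introduction

Moulin's theorem [10] says that with four or more alternatives, a rule that always elects the Condorcet winner must sometimes reward a voter for staying home. In other words, the *Condorcet criterion* (CC) and *participation* (Par) are incompatible. The theorem does not say how often the conflict arises.

The smoothed social choice framework [16, 17] makes this question precise. An adversary picks a distribution for each voter from a set $\Pi$, and the votes are drawn independently. Let $X_B$ be the version of an axiom $X$ for groups of at most $B$ voters. We study
$$\mathrm{Vio}^X_\Pi(r,n,B)=\sup_{\vec\pi\in\Pi^n}\ \Pr_{P\sim\vec\pi}\big(r\text{ violates CC or }X_B\text{ at }P\big),$$
which is one minus the smoothed satisfaction of the two axioms together.

Xia [18] proved that for $X=\mathrm{Par}$ and $B=1$, this quantity is $\Theta(n^{-1/2})$ under Black's rule, maximin, ranked pairs, Schulze, and Copeland. He later showed that no rule does better [19]. Both results fix $m$, and [19] names the possibly exponential dependence on $m$ as a major limitation. The limitation matters in search, recommendation, and crowdsourcing, where alternatives can outnumber voters. It also prevents a comparison of the five rules, since any difference between them is hidden in the constants.

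**How well can CC and Par be satisfied together when there are many alternatives, and by which rule?**

**Example 1 (Random ballots).** Let $\Pi_\varphi$ consist of all distributions that give every ranking probability at least $\varphi/m!$. Equivalently, each voter follows the adversary with probability $1-\varphi$ and votes uniformly at random otherwise. Fix $\varphi=0.01$ and $B=1$. For fixed $m$, Black's rule and Schulze both fail with probability $\Theta(n^{-1/2})$. For $m=2^n$, we show that Black's rule still fails with probability $\Theta(n^{-1/2})$, while Schulze fails with constant probability.

### 1.1 Our Contributions

**First, the optimal rate (Theorems 1 and 2).** Under $\Pi_\varphi$, Black's rule violates group participation with probability $O(B/\sqrt{\varphi n})$, whatever the number of alternatives. When $\varphi\le1/4$, no rule improves on this by more than an absolute factor. The upper bound also covers random utility models.

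**Second, the rule and the noise both matter (Theorems 3 and 4).** Maximin, ranked pairs, and Schulze are optimal for fixed $m$, but not uniformly in $m$. Under Mallows noise, no rule has a vanishing bound that is uniform in $m$.

| Model | Rule | Probability of violating CC or $\mathrm{Par}_B$ | Theorem |
|---|---|---|---|
| $\Pi_\varphi$ | Black | $O(B/\sqrt{\varphi n})$, all $m$ | 1 |
| Thurstone or Plackett–Luce, bounded parameters | Black | $O(B/\sqrt n)$, all $m$ | 1 |
| $\Pi_\varphi$, $\varphi\le 1/4$ | any | $\Omega(\min\{1,B/\sqrt{\varphi n}\})$, all $m\ge4$ | 2 |
| $\Pi_\varphi$, $\varphi\le 1/50$ | maximin, ranked pairs, Schulze | $\Omega(\min\{1,\sqrt{\log m/(\varphi n)}\})$, $m\ge34$ | 3 |
| Mallows, fixed dispersion | any | $\Omega(1)$ for $m\ge C\log n$ | 4 |

*Table 1: Summary of the results. No hidden constant depends on $m$, $n$, $B$, or $\varphi$.*

**Beyond CC and Par.** Theorem 1 follows from a statement that mentions no voting rule (Theorem 5). The probability that $B$ voters can create, destroy, or replace a Condorcet winner is $O(B/\sqrt{\varphi n})$, uniformly in $m$.

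### 1.2 Related Work and Discussions

**CC and Par.** Brandt, Geist, and Peters [3] gave a short proof of Moulin's theorem. The corresponding impossibility for half-way monotonicity is due to Sanver and Zwicker [14]; see also Peters [13]. In the simulations of Brandt, Hofbauer, and Strobel [4], the no-show paradox becomes much more frequent as $m$ grows.

**Smoothed analysis.** For fixed $m$, upper bounds of order $B/\sqrt n$ on the influence of coalitions were proved by Xia [20]. Related bounds appear in [5, 9]. Flanigan, Halpern, and Psomas [5] also track the dependence on $m$ for particular rules under Mallows noise, and find that it can be exponential. Theorem 4 shows that exponentially many voters are necessary under every Condorcet extension.

**Our work vs. the known lower bound.** Xia [19] proved an $\Omega(B/\sqrt n)$ lower bound by scaling up the proof diagram of [3]. Theorem 2 uses the same idea. It gives an absolute constant and the correct dependence on $\varphi$, while the bound in [19] applies to more sets $\Pi$. Our main contribution is the matching upper bound.

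**Anti-concentration.** The profiles with a given Condorcet winner form a polytope with $m-1$ facets. General bounds on the boundary of such a polytope carry a factor $\sqrt{\log m}$, which is necessary in general (Nazarov [11], Kane [6], and O'Donnell, Servedio, and Tan [12]). We must control $m$ such polytopes together and lose no factor at all. From [6, 12] we borrow the idea of bounding a boundary by a sum of influences. The new ingredient is Lemma 1. It can be seen as an adversarial counterpart of the fact that Condorcet winners become rare as $m$ grows under uniformly random votes (May [7], Sauermann [15]).

## 2 Preliminaries

The alternatives are $[m]=\{1,\dots,m\}$. A vote is a linear order $R$ on $[m]$, and $\mathrm{Rev}(R)$ is its reverse. A voting rule maps every profile to one alternative. It need not be anonymous.

**Margins.** The margin $w_P(a,b)$ is the number of voters who prefer $a$ to $b$ minus the number who prefer $b$ to $a$. The *min-score* of $a$ is $s_P(a)=\min_{b\ne a}w_P(a,b)$. Thus $a$ is the Condorcet winner exactly when $s_P(a)>0$.

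**Rules.** The *Condorcetification* of a rule $r$ elects the Condorcet winner if there is one, and follows $r$ otherwise. Positional scoring rules break ties lexicographically. *Black's rule* [2] is the Condorcetification of Borda. The following three rules may use any tie-breaking.

- *Maximin* maximizes the min-score.
- *Ranked pairs* locks edges in order of decreasing margin, skips those that close a cycle, and elects an alternative with no incoming locked edge.
- *Schulze* elects an $a$ such that, for every $b$, the strongest path from $a$ to $b$ is at least as strong as the strongest path back. The strength of a path is its least margin.

**Axioms.** A rule violates CC at $P$ if $P$ has a Condorcet winner that is not elected. It violates $\mathrm{Par}_B$ at $P$ if a group of at most $B$ voters can, by abstaining, obtain a winner that they all strictly prefer. *Half-way monotonicity* ($\mathrm{HM}_B$) and *strategy-proofness* ($\mathrm{SP}_B$) are defined in the same way, except that the group reverses its votes or changes them arbitrarily, respectively.

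**Definition 1 (Smoothed utility models).** Let $f$ be a continuous, everywhere positive probability density on $\mathbb R$, let $\bar F(u)=\int_u^\infty f$, and let $L\ge0$. The pair $(f,L)$ is *admissible* if for some $\kappa\in(0,1]$,
$$\bar F(u+L)\ge\kappa\,\bar F(u)^{3/2}\qquad\text{for all }u\in\mathbb R.\tag{1}$$
For $\theta\in[0,L]^m$, let $\rho_\theta$ be the distribution of the ranking by decreasing $\theta_a+\varepsilon_a$, where the $\varepsilon_a$ are independent with density $f$. For $\varphi\in(0,1]$, let
$$\Pi_{\varphi,f,L}=\{(1-\varphi)\rho+\varphi\rho_\theta:\ \rho\text{ any distribution over votes},\ \theta\in[0,L]^m\}.$$

**Example 2.** If $L=0$, then $\rho_\theta$ is uniform and $\Pi_{\varphi,f,0}=\Pi_\varphi$. A model that is strictly positive in the sense of [18], with all probabilities at least $\epsilon$, lies in $\Pi_\varphi$ for $\varphi=m!\,\epsilon$.

The Gaussian density is admissible for every $L$, because $\bar F(u+L)/\bar F(u)^{3/2}$ tends to $1$ at $-\infty$ and to $\infty$ at $+\infty$. So is the Gumbel density, for which $\bar F(u+L)\ge e^{-L}\bar F(u)$. With $\varphi=1$, these give the Thurstone and Plackett–Luce models, with parameters chosen adversarially for every voter and alternative.

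## 3 The Smoothed Satisfaction of CC and Par

**Theorem 1 (Upper bound).** *For every admissible $(f,L)$ there is a constant $C$ such that for all $m\ge2$, $n\ge1$, $B\ge1$, and $\varphi\in(0,1]$,*
$$\mathrm{Vio}^X_{\Pi_{\varphi,f,L}}(r,n,B)\le \frac{CB}{\sqrt{\varphi n}}$$
*in each of the following cases:*

1. *$X\in\{\mathrm{Par},\mathrm{HM}\}$ and $r$ is a Condorcetified positional scoring rule, such as Black's rule;*
2. *$X=\mathrm{SP}$ and $r$ is the Condorcetification of a constant rule.*

**Generality.** The rules do not depend on the model, and $m$ may be arbitrarily large compared with $n$. By conditioning, the bound also holds when the adversary's choices are random and arbitrarily correlated, provided that they are independent of the noise. We have not optimized $C$.

**Theorem 2 (Lower bound for all rules).** *There are absolute constants $c>0$ and $n_0$ such that for all $m\ge4$, $n\ge n_0$, $B\ge1$, $\varphi\in(0,1/4]$, $X\in\{\mathrm{Par},\mathrm{HM},\mathrm{SP}\}$, and every rule $r$,*
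$$\mathrm{Vio}^X_{\Pi_\varphi}(r,n,B)\ge c\min\{1,B/\sqrt{\varphi n}\}.$$

**Corollary 1 (The optimal rate).** *In the range of Theorem 2,*
$$\min_r\mathrm{Vio}^X_{\Pi_\varphi}(r,n,B)=\Theta\big(\min\{1,B/\sqrt{\varphi n}\}\big)$$
*with absolute constants. Black's rule attains this rate for Par and HM.*

Next we show that three other standard Condorcet extensions do not attain this rate.

**Theorem 3 (Maximin, ranked pairs, Schulze).** *There are absolute constants $c>0$ and $n_0$ such that for each of these three rules $r$, and all $m\ge34$, $n\ge n_0$, and $\varphi\in(0,1/50]$,*
$$\mathrm{Vio}^{\mathrm{Par}}_{\Pi_\varphi}(r,n,1)\ge c\min\Big\{1,\sqrt{\tfrac{\log m}{\varphi n}}\Big\}.$$

Some assumption on the noise is also needed. The Mallows distribution with center $R$ and dispersion $q\in(0,1)$ gives each vote a probability proportional to $q^d$, where $d$ is its Kendall tau distance from $R$. Let $\mathcal M_q$ be the set of these distributions over all centers.

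**Theorem 4 (Mallows noise).** *For every $q\in(0,1)$ there are $c,C,n_0>0$ such that for all $n\ge n_0$, all $m\ge C\log n$, and every rule $r$,*
$$\mathrm{Vio}^{\mathrm{Par}}_{\mathcal M_q}(r,n,1)\ge c.$$

**Intuitive explanations.** Black's rule can violate participation only near the boundary of the set of profiles that have a Condorcet winner. Many alternatives cannot all be near this boundary, because they would have to be nearly tied with one another, and noise breaks such ties. Maximin, ranked pairs, and Schulze are also sensitive to near-ties between the margins of different pairs, and the adversary can make those ties more likely by adding alternatives. Finally, Mallows noise rarely moves an alternative far, so long blocks of alternatives shield Moulin's construction from it.

Theorem 1 is proved in Section 4 and Appendices A and B. Theorems 2 and 4 are proved in Appendix C, and Theorem 3 in Appendix D.

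## 4 Beyond CC and Par: The Stability of the Condorcet Winner

Call $P$ *$B$-fragile* if $|s_P(a)|\le2B$ for some alternative $a$. If $P$ is not $B$-fragile, then adding, deleting, or changing at most $B$ votes affects neither the existence nor the identity of the Condorcet winner.

**Theorem 5 (Stability).** *For every admissible $(f,L)$ there is a constant $C$ such that for all $m\ge2$, $n\ge1$, $B\ge1$, $\varphi\in(0,1]$, and $\vec\pi\in(\Pi_{\varphi,f,L})^n$,*
$$\Pr_{P\sim\vec\pi}(P\text{ is }B\text{-fragile})\le\frac{CB}{\sqrt{\varphi n}}.$$

**Proof of Theorem 1 from Theorem 5.** The rules in Theorem 1 always satisfy CC. Suppose that $P$ is not $B$-fragile. On the profiles reachable from $P$ by a group of at most $B$ voters, the Condorcetification of a rule $r_0$ is either constant or equal to $r_0$. So it can violate $X_B$ at $P$ only if $r_0$ does.

A constant rule satisfies $\mathrm{SP}_B$. A positional scoring rule satisfies $\mathrm{Par}_B$ and $\mathrm{HM}_B$: if all members of a group prefer $b$ to the winner $a$, then abstaining or reversing cannot decrease the score of $a$ minus the score of $b$. ∎

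The same argument applies to any axiom that depends only on outcomes within $B$ votes of $P$ and holds when those outcomes coincide. Monotonicity for groups of size $B$ is one example. For every such axiom, Condorcetification raises the probability of a violation by at most $CB/\sqrt{\varphi n}$.

The key to Theorem 5 is that only a bounded number of alternatives come close to being a Condorcet winner. Consider $N$ voters, where voter $j$ ranks the alternatives by $U_{j,a}=\theta_{j,a}+\varepsilon_{j,a}$. Here $\theta_{j,a}\in[0,L]$, and the $\varepsilon_{j,a}$ are independent with density $f$. Let $w$ be their margins, and let $c(a,b)=-c(b,a)$ be arbitrary real offsets. Put $W=c+w$. Call $a$ *$T$-viable* if $W(b,a)\le T\sqrt N$ for all $b\ne a$.

**Lemma 1 (Shortlist lemma).** *For every admissible $(f,L)$ and every $T\ge0$, there are constants $C$ and $N_1$ such that for all $N\ge N_1$ and all $m$, $\theta$, and $c$, the expected number of $T$-viable alternatives is at most $C$.*

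**Proof sketch for Lemma 1 and Theorem 5.** After we reveal the utilities coarsely, many pairs of alternatives remain nearly exchangeable in a constant fraction of the votes. An alternative with $d$ such rivals that it does not lead in expectation is viable with probability $O(d^{-4/3})$. By antisymmetry, only $O(d)$ alternatives have fewer than $d$ such rivals, so these probabilities have a bounded sum.

For Theorem 5, we resample one vote so that $a$ is ranked low. This shows that the probability that $a$ has min-score $k$ is at most half the probability that it has min-score $k-2$, plus an error. By Lemma 1, the errors sum over all $a$ to $O(1/\sqrt{\varphi n})$.

## 5 Future Work

Theorem 2 needs an adversary who controls most of the votes. It leaves open the optimal dependence on $m$ under Impartial Culture, where $\varphi=1$. We do not know whether Theorem 3 is tight, and we have not treated Copeland or STV. It would also be interesting to find how close to $1$ the Mallows dispersion must be, as a function of $m$, for Theorem 5 to hold.

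## Appendix A: The Shortlist Lemma

In Appendices A and B, the constants $C$ may change from line to line. They never depend on $m$, $n$, $N$, $B$, $\varphi$, $\theta$, or the offsets. We use the inequality $e^{-y}\le y^{-p}$, which holds for $y>0$ and $1\le p\le2$.

### A.1 Lemma 2 and Its Proof

The next lemma controls the chance that one rival defeats a given alternative. What matters is that the exponent $4/3$ exceeds $1$.

**Lemma 2.** *There is an absolute constant $\eta\in(0,1/30]$ with the following property. Let $x_1,\dots,x_M$ be independent random variables on $(-1,1)$, with densities between $(1-\eta)/2$ and $(1+\eta)/2$ and with means $\mu_j$. Given $x$, let $\sigma_1,\dots,\sigma_M\in\{-1,1\}$ be independent with means $x_j$. For $t\ge0$, put*
$$\gamma(x)=\Pr\Big(\sum_j(\sigma_j-\mu_j)>t\sqrt M\ \Big|\ x\Big).$$
*If $\sqrt M\ge60(t+3)$, then $\mathbb E\,\gamma(x)^{-4/3}\le C$, where $C$ depends only on $t$.*

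**Proof.** Note that $|\mu_j|\le\eta/2$.

**Step 1: One coordinate.** For $\lambda\ge0$ and $y\in[-1,1]$, let $h_\lambda(y)=(\cosh\lambda+y\sinh\lambda)^{-3/2}$. We claim that
$$e^{3\lambda\mu_j/2}\,\mathbb E\,h_\lambda(x_j)\le\exp\big(-\min\{\lambda^2,\lambda\}/20\big).\tag{2}$$
Direct integration gives $\frac12\int_{-1}^1h_\lambda=1/\cosh(\lambda/2)$.

For $\lambda\le1$, Taylor's theorem gives $|h_\lambda(y)-1+\frac32\lambda y|\le C_0\lambda^2$ with $C_0$ absolute. Also $1/\cosh(\lambda/2)\le1-\lambda^2/9$. Comparing the density of $x_j$ with the uniform density yields
$$\mathbb E\,h_\lambda(x_j)\le1-\lambda^2/9-\tfrac32\lambda\mu_j+C_0\eta\lambda^2.$$
Choose $\eta\le1/30$ with $C_0\eta\le1/20$. Then (2) follows from $1+y\le e^y$.

For $\lambda\ge1$, convexity gives $\log\cosh(\lambda/2)\ge\lambda\log\cosh(1/2)\ge\lambda/9$. So the left side of (2) is at most $(1+\eta)e^{3\eta\lambda/4-\lambda/9}\le e^{-\lambda/20}$.

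**Step 2: A lower bound on $\gamma$.** We use Cramér's change of measure. Fix $x$, and define
$$g(\lambda)=\lambda\Big(\sum_j\mu_j+(t+3)\sqrt M\Big)-\sum_j\log(\cosh\lambda+x_j\sinh\lambda).$$
Then $-M\le g''\le0$, and $g'$ is eventually negative because $\sum_j\mu_j+(t+3)\sqrt M<M$. Let $\lambda^*$ maximize $g$ on $[0,\infty)$. Let $\mathbb Q$ be the conditional law of $\sigma$ reweighted by $\exp(\lambda^*\sum_j\sigma_j)$ and normalized.

Under $\mathbb Q$ the $\sigma_j$ are independent. Their sum has variance at most $M$ and mean at least $\sum_j\mu_j+(t+3)\sqrt M$, with equality if $\lambda^*>0$. By Chebyshev's inequality, the event that defines $\gamma$ has $\mathbb Q$-probability at least $8/9$.

The relative entropy of $\mathbb Q$ with respect to the original conditional law equals $g(\lambda^*)$. Applying the data processing inequality to the indicator of the event gives $g(\lambda^*)\ge\frac89\log(1/\gamma)-\log2$. Hence
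$$\gamma^{-4/3}\le2^{3/2}e^{3g(\lambda^*)/2}.$$

**Step 3: Averaging over $x$.** Either $\lambda^*=0$ or $g'(\lambda^*)=0$. Since $g''\ge-M$, some integer $i\ge0$ has $g(i/\sqrt M)\ge g(\lambda^*)-1/8$. By (2) and independence,
$$\mathbb E\,\gamma^{-4/3}\le C\sum_{i\ge0}\mathbb E\,e^{3g(i/\sqrt M)/2}\le C\sum_{i\ge0}\exp\Big(\tfrac32(t+3)i-\tfrac1{20}\min\{i^2,i\sqrt M\}\Big).$$
As $\sqrt M\ge60(t+3)$, the $i$-th term is at most $e^{3(t+3)i/2-i^2/20}+e^{-i}$. So the sum is bounded in terms of $t$. ∎

### A.2 Proof of Lemma 1

Write "viable" for $T$-viable. Let $\Lambda>0$ be a constant, to be fixed in Step 1. Call $a$ *regular* if $U_{j,a}\in[-\Lambda,\Lambda]$ for at least $N/2$ voters $j$. We count irregular and regular viable alternatives separately.

**Step 1: Irregular alternatives.** Let $d_a$ be the number of $b\ne a$ with $c(b,a)\ge0$. Any $k$ alternatives span $\binom k2$ pairs, and each pair contributes to $d_a$ for one of its members. So the $k$-th smallest $d_a$ is at least $(k-1)/2$.

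Fix $a$ with $d_a\ge1$. The variables $v_j=\bar F(\varepsilon_{j,a})$ are independent and uniform on $(0,1)$. Condition on them. Let $J$ index the $\lceil0.55N\rceil$ largest of them, so that $|J|\le0.6N$ for large $N$. By (1), any $b\ne a$ is ranked above $a$ by all voters in $J$ with probability at least
$$\prod_{j\in J}\kappa v_j^{3/2}\ \ge\ \kappa^N\prod_{j=1}^Nv_j^{0.9}=:\gamma_0.$$
These events are conditionally independent for different $b$. If one of them occurs for a $b$ with $c(b,a)\ge0$, then $W(b,a)\ge0.1N>T\sqrt N$ for large $N$. Since $\mathbb E\,v_j^{-0.99}=100$,
$$\Pr(a\text{ viable})\le\mathbb E\,e^{-d_a\gamma_0}\le d_a^{-1.1}\,\mathbb E\,\gamma_0^{-1.1}=d_a^{-1.1}A^N,\qquad A:=100\kappa^{-1.1}.$$

Let $\delta=\sup_{\theta\in[0,L]}\Pr(|\theta+\varepsilon|>\Lambda)$, where $\varepsilon$ has density $f$. Then $a$ is irregular with probability at most $(2\sqrt\delta)^N$. Choose $\Lambda$ so large that $2\sqrt\delta\le A^{-20}$. The weighted geometric mean of the two bounds gives
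$$\Pr(a\text{ viable and irregular})\le\big(d_a^{-1.1}A^N\big)^{20/21}\big(A^{-20N}\big)^{1/21}=d_a^{-22/21}.$$
The expected number of irregular viable alternatives is therefore at most $1+\sum_{k\ge2}((k-1)/2)^{-22/21}<\infty$.

**Step 2: Coarse information.** Partition $[-\Lambda,\Lambda]$ into $\ell$ equal intervals, called *cells*. The density $f$ is positive and uniformly continuous on compact sets. So we can choose $\ell$, depending only on $(f,L)$, with the following property. For all $\theta,\theta'\in[0,L]$ and every cell, the conditional densities of $\theta+\varepsilon$ and $\theta'+\varepsilon$ on that cell have ratio in $[1-\eta,1+\eta]$. Here $\eta$ is the constant of Lemma 2.

For each $(j,a)$, reveal the cell of $U_{j,a}$ if it has one, and its exact value otherwise. Call this information $\mathcal D$, and condition on it for the rest of the proof. The utilities remain independent, and the set of regular alternatives is determined. Let $J(a,b)$ be the set of voters $j$ for whom $U_{j,a}$ and $U_{j,b}$ lie in the same cell. For every other voter, $\mathcal D$ determines the comparison of $a$ and $b$.

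Call distinct $a,b$ *close* if $|J(a,b)|\ge N/(8\ell)$. Call $b$ a *threat* to $a$ if they are close and $\mathbb E[W(b,a)\mid\mathcal D]\ge0$. By antisymmetry, in every close pair one member is a threat to the other. Let $e_a$ be the number of threats to $a$.

**Step 3: Most regular alternatives have many threats.** Take any $k\ge16\ell$ regular alternatives. For a voter $j$ and a cell $I$, let $n_{j,I}$ count those among them with $U_{j,a}\in I$. Then $\sum_{j,I}n_{j,I}\ge kN/2$. Summing over ordered pairs from these $k$ alternatives, including equal pairs, Cauchy–Schwarz gives
$$\sum_{a,b}|J(a,b)|=\sum_{j,I}n_{j,I}^2\ge\frac{(kN/2)^2}{N\ell}=\frac{k^2N}{4\ell}.$$
Equal pairs contribute at most $kN$. Distinct pairs that are not close contribute at most $k^2N/(8\ell)$. So at least $k^2/(8\ell)-k\ge k^2/(16\ell)$ ordered pairs are close, and the values $e_a$ of these $k$ alternatives sum to at least $k^2/(32\ell)$.

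It follows that for $k\ge16\ell$, the $k$-th smallest $e_a$ among regular alternatives is at least $k/(32\ell)$.

**Step 4: Threats prevent viability.** Fix $a$ with $e_a\ge1$, and let $u=(U_{j,a})_j$. For a threat $b$, put
$$\gamma_b(u)=\Pr\big(W(b,a)>T\sqrt N\mid\mathcal D,u\big).$$
For $j\in J(a,b)$, let $\sigma_j=1$ if $j$ prefers $b$ to $a$, and $\sigma_j=-1$ otherwise. Put
$$x_j=\mathbb E[\sigma_j\mid\mathcal D,u]=2\Pr(U_{j,b}>U_{j,a}\mid\mathcal D,U_{j,a})-1.$$
Given $\mathcal D$, the $x_j$ are independent. By a change of variables, the density of $x_j$ on $(-1,1)$ is one half of the ratio of the conditional densities of $U_{j,a}$ and $U_{j,b}$. So it satisfies the hypothesis of Lemma 2. With $\mu_j=\mathbb E[x_j\mid\mathcal D]$,
$$W(b,a)=\mathbb E[W(b,a)\mid\mathcal D]+\sum_{j\in J(a,b)}(\sigma_j-\mu_j)\ \ge\sum_{j\in J(a,b)}(\sigma_j-\mu_j).$$
Apply Lemma 2 with $M=|J(a,b)|\ge N/(8\ell)$ and $t=T\sqrt{8\ell}$. For large $N$, it gives $\mathbb E[\gamma_b^{-4/3}\mid\mathcal D]\le C$.

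Given $\mathcal D$ and $u$, the margins $W(b,a)$ are independent for different $b$. Hence, with sums over the threats to $a$,
$$\Pr(a\text{ viable}\mid\mathcal D)\le\mathbb E\big[e^{-\sum_b\gamma_b}\mid\mathcal D\big]\le\mathbb E\Big[\Big(\sum_b\gamma_b\Big)^{-4/3}\Bigm|\mathcal D\Big]\le Ce_a^{-4/3}.$$
The last step uses the convexity of $y^{-4/3}$.

By Step 3, the conditional expected number of regular viable alternatives is at most $16\ell+C\sum_{k\ge1}(k/(32\ell))^{-4/3}$. Together with Step 1, this proves Lemma 1. ∎

### A.3 Lemma 3 and Its Proof

We also need to know that viable alternatives do not typically owe their viability to unusually favorable noise.

**Lemma 3.** *In the setting of Lemma 1, fix $\tau\in\mathbb R$. Put $\beta=\Pr(\varepsilon\le\tau)$ and $H_a=|\{j:\varepsilon_{j,a}\le\tau\}|$. There are constants $C$ and $N_2$, depending only on $f$, $L$, and $T$, such that for all $N\ge N_2$,*
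$$\sum_a\mathbb E\big[\mathbf 1\{a\text{ is }T\text{-viable}\}\,(\beta N-H_a)_+\big]\le C\sqrt N.$$

**Proof.** Fix $a$. Let $z=(\beta N-H_a)/\sqrt N$ and $p=\lceil\sqrt N\rceil$. Define a new law by choosing a uniformly random set of $p$ voters and conditioning $\varepsilon_{j,a}$ to exceed $\tau$ for each of them. Its density with respect to the original law is
$$D=\frac{\binom{N-H_a}{p}}{\binom Np(1-\beta)^p}=\prod_{i=0}^{p-1}\Big(1+\frac{z\sqrt N-\beta i}{(1-\beta)(N-i)}\Big).$$
If $z\ge1$, each factor is at least $1+(z-1)/\sqrt N$, because $\beta i<\sqrt N$. Bernoulli's inequality then gives $D\ge z$. So $z_+\le1+D$ in all cases.

Redrawing the $p$ conditioned variables without the condition restores the original law. It changes each margin by at most $2p\le4\sqrt N$. Therefore
$$\mathbb E[\mathbf 1\{a\text{ is }T\text{-viable}\}D]\le\Pr(a\text{ is }(T+4)\text{-viable}).$$
Sum over $a$, and apply Lemma 1 with $T$ and with $T+4$. ∎

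## Appendix B: Proof of Theorem 5

Let $\nu=\varphi n$. We may assume that $B\le\sqrt\nu$ and that $\nu$ exceeds a large constant depending on $(f,L)$. Otherwise the claimed bound is at least $1$ for a suitable $C$.

**Step 1: Setup.** Write $\pi_j=(1-\varphi)\rho_j+\varphi\rho_{\theta_j}$. Generate vote $j$ from $\omega_j=(\xi_j,R_j,(\varepsilon_{j,a})_a)$, where all components are independent, $\xi_j$ is Bernoulli$(\varphi)$, and $R_j\sim\rho_j$. The vote is $R_j$ if $\xi_j=0$. If $\xi_j=1$, it is the ranking by $\theta_{j,a}+\varepsilon_{j,a}$.

Let $N=\sum_j\xi_j$ and $N_0=\lceil\nu/2\rceil$. Chebyshev's inequality gives $\Pr(N<N_0)\le4/\nu$.

Given all $\xi_j$ and $R_j$, we are in the setting of Lemma 1, with the margins of the voters with $\xi_j=0$ as offsets. If $N\ge N_0-1$, then $N\ge\nu/4$. In that case
$$s_P(a)\ge-4\sqrt\nu\quad\Longrightarrow\quad a\text{ is }8\text{-viable}.\tag{3}$$

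All margins have the parity of $n$. Let $\mathcal K$ be the set of integers $k$ of this parity with $|k|\le4\sqrt\nu$. We may assume that $4\sqrt\nu\le n/9$. Put
$$p_{a,k}=\Pr(s_P(a)=k,\ N\ge N_0),\qquad Q_k=\sum_ap_{a,k}.$$
By (3) and Lemma 1, $Q_k\le C$ for all $k\in\mathcal K$.

**Step 2: Resampling one vote.** Choose $\tau$ with $\Pr(\varepsilon<\tau+L)=1/4$, and let $\beta=\Pr(\varepsilon\le\tau)>0$. Fix an alternative $a$. Define
$$E_j=\{\xi_j=1,\ \varepsilon_{j,a}\le\tau\},\qquad H_a=\sum_j\mathbf 1_{E_j}.$$
Then $\Pr(E_j)=\varphi\beta$. For every $b\ne a$, voter $j$ prefers $a$ to $b$ with probability at most $1/4$ given $E_j$.

Let $\omega^j$ be obtained from $\omega$ by replacing $\omega_j$ with an independent copy conditioned on $E_j$. Suppose that $k,k-2\in\mathcal K$, and let $I(\omega)=\mathbf 1\{s_P(a)\ge k,\ N\ge N_0\}$. Since $\mathbb E\,I(\omega^j)=\mathbb E[I(\omega)\mathbf 1_{E_j}]/(\varphi\beta)$,
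$$\sum_j\mathbb E\big[I(\omega)-I(\omega^j)\big]=\frac n{\beta\nu}\,\mathbb E\big[I(\omega)(\beta\nu-H_a)\big].\tag{4}$$

We now bound the left side of (4) from below.

*Changes from $1$ to $0$.* Suppose that $s_P(a)=k$ and $N\ge N_0$. Pick $b$ with $w_P(a,b)=k$. Exactly $(n+k)/2$ voters prefer $a$ to $b$. Resampling any one of them reverses this preference with probability at least $3/4$, and then $I$ becomes $0$. These changes contribute at least $\frac38(n+k)p_{a,k}\ge\frac n3p_{a,k}$.

*Changes from $0$ to $1$.* Resampling raises $N$ by at most $1$ and $s_P(a)$ by at most $2$. So there are only two cases.

- We have $N\ge N_0$ and $s_P(a)=k-2$. Pick $b$ with $w_P(a,b)=k-2$. The resampled voter must be one of the $(n-k+2)/2$ who prefer $b$ to $a$, and the new vote must prefer $a$ to $b$. This case subtracts at most $\frac18(n-k+2)p_{a,k-2}\le\frac n6p_{a,k-2}$.
- We have $N=N_0-1$ and $s_P(a)\ge k-2$. This case subtracts at most $n$ times its probability.

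Substituting into (4) and dividing by $n/3$ gives
$$p_{a,k}\le\tfrac12p_{a,k-2}+3\Pr\big(N=N_0-1,\ s_P(a)\ge k-2\big)+\frac3{\beta\nu}\,\mathbb E\big[I(\omega)(\beta\nu-H_a)_+\big].\tag{5}$$

**Step 3: Summing over the alternatives.** By (3) and Lemma 1, the middle terms of (5) sum over $a$ to at most $C\Pr(N=N_0-1)\le C/\nu$.

For the last terms, use $(\beta\nu-H_a)_+\le|\nu-N|+(\beta N-H_a)_+$ and condition on all $\xi_j$ and $R_j$. By (3) and Lemmas 1 and 3, the expectations in these terms sum over $a$ to at most
$$C\,\mathbb E\big[|\nu-N|+\sqrt N\big]\le2C\sqrt\nu.$$
Hence, whenever $k,k-2\in\mathcal K$,
$$Q_k\le\tfrac12Q_{k-2}+C/\sqrt\nu.$$

Now let $k\in\mathcal K$ satisfy $|k|\le2B\le2\sqrt\nu$. We can apply this inequality $\lfloor\sqrt\nu\rfloor$ times without leaving $\mathcal K$. This gives
$$Q_k\le C2^{-\lfloor\sqrt\nu\rfloor}+2C/\sqrt\nu=O(1/\sqrt\nu).$$
Finally,
$$\Pr(P\text{ is }B\text{-fragile})\le\Pr(N<N_0)+\sum_{k\in\mathcal K,\ |k|\le2B}Q_k=O(B/\sqrt\nu).\qquad∎$$

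## Appendix C: Proofs of Theorems 2 and 4

### C.1 A Tree of Profiles

We adapt the proof diagram of [3], replacing abstentions by reversals as in [13, 14]. Start from the profile
$$P^*=2\times[1243]+3\times[2431]+2\times[4312]+3\times[3124].$$
Its margins are $w(1,2)=w(4,3)=4$, $w(2,4)=w(3,1)=6$, and $w(1,4)=w(2,3)=0$. Adding votes in two stages produces the following Condorcet winners, which we call *targets*.

| First stage | Second stage | Target |
|---|---|---|
| $2\times[1234]$ | $3\times[1324]$ | 3 |
| $2\times[1234]$ | $5\times[2134]$ | 1 |
| $2\times[4321]$ | $3\times[4231]$ | 2 |
| $2\times[4321]$ | $5\times[3421]$ | 4 |

In the first row, $w(3,1)=w(3,2)=w(3,4)=1$. In the second, $w(1,2)=w(1,3)=1$ and $w(1,4)=7$. The other rows follow from the symmetry $1\leftrightarrow4$, $2\leftrightarrow3$.

For an integer $K\ge1$ and $n\ge60K$, build a *root* profile of $n$ rankings of $\{1,2,3,4\}$ as follows.

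- Take $2K$ copies of $P^*$.
- For each of the six distinct entries $i\times R$ in the table, take a *pool* of $iK$ voters with ranking $\mathrm{Rev}(R)$, and $iK$ further voters with ranking $R$.
- Split the remaining voters as evenly as possible between $[1234]$ and $[4321]$.

To *switch* a pool, change its rankings from $\mathrm{Rev}(R)$ to $R$, in steps of $B$ voters and a possibly smaller last step. This adds $2K$ times the margins of $i\times R$.

From the root, switch one first-stage pool and then one of its two second-stage pools. The profiles visited form a tree with four leaves and at most $7+20K/B$ nodes. At each leaf, the target beats the other three by at least $2K-1$.

Now partition $[m]$ into blocks $A_1,\dots,A_4$. A vote has *pattern* $R$ if it lists the blocks one after another in the order $R$.

**Claim 1.** *Assign an $n$-profile over $[m]$ to every node, and suppose that the following hold.*

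1. *At every step in switching a pool to $R$, the two profiles agree outside a possibly empty group of at most $B$ voters of that pool. The members of the group all cast one vote of pattern $\mathrm{Rev}(R)$ before the step, and all cast one vote of pattern $R$ after it.*
2. *Every leaf profile has a Condorcet winner in the block of its target.*

*Then every rule violates CC or $\mathrm{Par}_B$ at some node. If the two votes in condition 1 are always reverses of each other, the same holds for $\mathrm{HM}_B$ and $\mathrm{SP}_B$.*

**Proof.** Suppose that there is no violation. Consider a step from $P$ to $P'$ with a nonempty group, and let $y$ be the winner when the group abstains. By $\mathrm{Par}_B$ at $P$, the block of $y$ is at least as high in $R$ as the block of $r(P)$. By $\mathrm{Par}_B$ at $P'$, the block of $r(P')$ is at least as high in $R$ as the block of $y$. So the winning block never moves down in $R$ during a switch. For exact reversals, $\mathrm{HM}_B$ or $\mathrm{SP}_B$ at $P$ gives the same conclusion directly.

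By symmetry, assume that the root winner is in $A_1\cup A_2$. It remains there when the $[1234]$ pool is switched. If it is then in $A_1$, it stays in $A_1$ when the $[1324]$ pool is switched, but the Condorcet winner is in $A_3$. If it is in $A_2$, it stays in $A_2$ when the $[2134]$ pool is switched, but the Condorcet winner is in $A_1$. Both cases violate CC. ∎

### C.2 Proof of Theorem 2

Take $K=\lceil14\sqrt{\varphi n}\rceil$. For $n$ above an absolute constant, $60K\le n$, and the $20K$ pool voters number at most $n/10$. Let $A_i=\{i\}$ for $i\le3$, and let $A_4=\{4,\dots,m\}$.

Extend the rankings in the tree to $[m]$. Voters outside the pools put $5,\dots,m$ last. Each pool uses one fixed vote of pattern $R$ and its exact reverse.

Replace each voter's vote by a uniformly random one with probability $\varphi$. Use the same replaced voters and the same replacement votes at every node. The profile at each node is then drawn from an element of $(\Pi_\varphi)^n$, and condition 1 of Claim 1 holds with exact reversals.

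For condition 2, consider the twelve margins of the targets over the other members of $\{1,2,3,4\}$ at the four leaves. Each has mean at least $(1-\varphi)(2K-1)\ge10\sqrt{\varphi n}$ and variance at most $2\varphi n$. By Chebyshev's inequality, all twelve are positive with probability at least $3/4$.

The expected number of unreplaced voters outside the pools is at least $0.675n$. For large $n$, they form a strict majority with probability at least $3/4$. In that case each of $1,\dots,4$ beats each of $5,\dots,m$.

So with probability at least $1/2$, some node has a violation. Therefore one fixed node has a violation with probability at least
$$\frac1{2(7+20K/B)}\ge\frac1{54+560\sqrt{\varphi n}/B}.\qquad∎$$

### C.3 Proof of Theorem 4

We use the displacement bound of Bhatnagar and Peled [1, Theorem 1.1]. Under a Mallows distribution with dispersion $q$, a given alternative moves at least $t$ places from its position in the center with probability at most $2q^t$, for every integer $t\ge1$. Consequently, two alternatives that are $d$ places apart in the center are inverted with probability at most $4q^{d/2}$.

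Take $K=B=1$ and $\ell=\lceil4\log n/\log(1/q)\rceil$. Choose $C$ so that $m\ge4\ell$, and take four blocks of size at least $\ell$. Fix an order within each block, and call its first alternative the *leader*. Each ranking in the tree now defines a center with that pattern.

Draw one Mallows vote for each voter outside the pools. For each of the $20$ pool voters, draw one vote for each of its two centers. All draws are independent. This assigns to each node a profile drawn from an element of $(\mathcal M_q)^n$.

The Mallows normalizing constant for $k$ alternatives is $Z_k=\prod_{i\le k}(1-q^i)/(1-q)$. So a draw has the same pattern as its center with probability
$$\frac{Z_{|A_1|}Z_{|A_2|}Z_{|A_3|}Z_{|A_4|}}{Z_m}\ \ge\ \prod_{i\ge1}(1-q^i)^4=:c_0>0.$$
Condition 1 of Claim 1 therefore holds with probability at least $c_0^{40}$.

The following two events have probability $1-o(1)$ as $n\to\infty$, uniformly in $m$.

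- In every draw, each leader is ranked above all alternatives that are at least $\ell$ places below it in the center. The failure probability is at most $4(n+20)\sum_{d\ge\ell}4q^{d/2}=O(1/n)$.
- At every leaf, each leader beats the next $\ell-1$ alternatives of its block. Indeed, exchanging an inverted pair reduces the Kendall tau distance, so each voter prefers the leader with probability at least $1/(1+q)>1/2$. Hoeffding's inequality and a union bound then apply.

On these events, each leader beats every other member of its block. It is also ranked above all of another block by every voter whose center puts that block lower. So the leader of the target block is the Condorcet winner at each leaf.

There are at most $27$ nodes. One of them has a violation with probability at least $(c_0^{40}-o(1))/27$. ∎

## Appendix D: Proof of Theorem 3

Let $k=\lfloor(m-2)/4\rfloor\ge8$. Name $4k+2$ *core* alternatives $x_0,a_0,\dots,x_{2k},a_{2k}$, and consider the cycle
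$$x_0\to a_0\to x_1\to a_1\to\dots\to x_{2k}\to a_{2k}\to x_0.$$
Call the edges $x_i\to a_i$ with $1\le i\le2k$ *light*. All votes chosen by the adversary rank the other alternatives below the core.

**Step 1: The profile.** We use McGarvey-style pairs of votes [8], of three types.

- Type I is $(x_0a_0)(x_1a_1)\cdots(x_{2k}a_{2k})$, paired with the same brackets in reverse order.
- Type II is $(a_0x_1)(a_1x_2)\cdots(a_{2k}x_0)$, paired with the same brackets in reverse order.
- Type III is $(x_0a_0)\,x_1a_1\cdots x_{2k}a_{2k}$, paired with $a_{2k}x_{2k}\cdots a_1x_1\,(x_0a_0)$.

Each pair adds $2$ to the margins of its bracketed edges and $0$ to all other core margins. Each of these votes supports either all light edges or none.

Two special voters are $V$, with vote
$$x_{k+1}a_{k+1}\cdots x_{2k}a_{2k}\ a_1x_1\cdots a_kx_k\ x_0a_0,$$
and $V'$, with the reverse vote on the core. Divide the remaining voters among the three types in proportions $0.2$, $0.5$, and $0.3$, up to rounding. Up to $O(1)$, the light edges have margin $0.2n$, the other cycle edges have margin $0.5n$, and the remaining core pairs have margin $0$.

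Replace each vote by a uniformly random one with probability $\varphi$. Let $N$ be the number of replaced votes. With probability at least $1/2-2\varphi\ge0.46$, we have $N\le2\varphi n$ and neither special voter is replaced. Condition on any such set of replaced voters.

Every margin moves by at most $2N\le0.08n$. So for large $n$, the following hold, also after one vote is deleted:

- every cycle edge is stronger than every non-cycle core edge;
- every weakest cycle edge is light;
- every core alternative beats every non-core alternative.

**Step 2: The winner is the head of a weakest cycle edge.** None of the three rules elects a non-core alternative. Under maximin, the min-score of a core alternative is minus the margin of its incoming cycle edge. Ranked pairs locks all cycle edges except the last one considered, which is a weakest one.

For Schulze, let $u\to v$ be a cycle edge that is not a weakest one. A path from $v$ to $u$ must use a weakest cycle edge, a non-cycle core edge, or an edge of negative margin. So it is weaker than $u\to v$, and $v$ is not elected.

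**Step 3: A tie gives a violation.** The unreplaced voters contribute the same amount to every light edge. The light edges are vertex-disjoint, so the numbers of replaced voters who support them are independent $\mathrm{Bin}(N,1/2)$ variables. Let $Y$ be the minimum of these numbers over $1\le i\le k$, and let $Y'$ be the minimum over $k<i\le2k$.

Suppose that $Y=Y'$, and that the winner is $a_i$ with $1\le i\le k$. If $V$ abstains, the light edges with index above $k$ lose $1$ and the other light edges gain $1$. The new winner is then some $a_{i'}$ with $i'>k$, which $V$ prefers. If instead the original winner has index above $k$, then $V'$ gains by abstaining in the same way. So Par is violated whenever $Y=Y'$.

**Step 4: Ties are likely.** Let $G$ be the distribution function of $\mathrm{Bin}(N,1/2)$, which is log-concave on $\{0,\dots,N\}$. Let $y_1$ be the least integer with $G(y_1)\ge1/(4k)$, and let $y_2$ be the least with $G(y_2)\ge2/k$. Then
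$$\Pr(y_1\le Y\le y_2)\ge1-\tfrac14-e^{-2}>\tfrac12.$$

Suppose that $y_2>y_1$, and put $h=\lceil N/2\rceil$. Since $G(h)\ge1/2$, we have $y_2\le h$. The function $\log G$ increases by less than $\log8$ on $[y_1,y_2-1]$, and by more than $\log(k/4)$ on $[y_2-1,h]$. By concavity,
$$y_2-1-y_1\le\frac{(h-y_1)\log8}{\log(k/4)}.$$
Hoeffding's inequality gives $h-y_1\le1+\sqrt{N\log(4k)/2}$. Hence $y_2-y_1+1=O(1+\sqrt{N/\log k})$, and this bound is trivial when $y_2=y_1$.

The variables $Y$ and $Y'$ are independent and identically distributed. By Cauchy–Schwarz and $N\le2\varphi n$,
$$\Pr(Y=Y')\ge\frac1{4(y_2-y_1+1)}=\Omega\Big(\min\Big\{1,\sqrt{\tfrac{\log m}{\varphi n}}\Big\}\Big).$$
Multiplying by $0.46$, the lower bound on the probability of the conditioning event in Step 1, completes the proof. ∎
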